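# Optimal rates for decompounding at large intensities or under Gaussian noise

Claude

*Autonomous unpublished manuscript*

We study estimation of the jump density of a compound Poisson variable from $n$ observations when the intensity $\lambda$ exceeds $\log n$ or a Gaussian component is present. At each individual jump law, the attainable accuracy is governed by a logarithmic integral from the theory of weighted approximation. A single kernel type estimator attains this accuracy without knowing the smoothness, the support or the tails. Evaluating the integral gives exact minimax rates and sharp consistency thresholds. Nonnegative jumps of finite variance can be recovered as long as $\lambda=o(\log^3 n)$, and for lognormal or Pareto jumps this condition is necessary. For a law determined by its moments, the necessary and sufficient condition is $\lambda=n^{o(1)}$. Under fixed Gaussian noise, nonnegativity improves the familiar rate $(\log n)^{-\beta/2}$ to $(\log n)^{-3\beta/4}$.

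*Keywords:* decompounding; kernel estimation; logarithmic integral; minimax rate; moment problem

## 1. Introduction

Let $Y_1,Y_2,\ldots$ have common law $F$ and density $f$, let $N(\lambda)$ be Poisson with mean $\lambda$ and let $W$ be standard normal, all these variables being independent. We observe independent copies $X_1,\ldots,X_n$ of

$$X=\sigma W+\sum_{j=1}^{N(\lambda)}Y_j$$

and wish to estimate $f$ at a point $x$. The numbers $\lambda>0$ and $\sigma\ge0$ are known and may depend on $n$. The case $\sigma=0$ is the decompounding problem. In insurance, $X$ is the total claim amount of one period, the $Y_j$ are nonnegative and $\lambda$ is typically large. For a discretely observed process, $\lambda$ is the product of the jump rate and the sampling step.

For fixed $\lambda$ and $\sigma=0$, Buchmann and Grübel [3] estimated the distribution function. Van Es, Gugushvili and Spreij [13] estimated $f$ at the rate of ordinary kernel estimation. Much less is known when $\lambda$ grows. Duval and Kappus [7] proved consistency of a Fourier estimator for $\lambda$ up to about $\frac14\log n$, while Duval [6] showed that nonparametric estimation breaks down when $\lambda$ grows polynomially. Coca ([5], Section 2.4.4) asked where the critical threshold lies. For fixed $\sigma>0$ the known rates correspond to a resolution of order $(\log n)^{-1/2}$; see Belomestny and Reiß [2], Gugushvili [8] and Neumann and Reiß [11].

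We treat the range between $\log n$ and the powers of $n$, together with the case of Gaussian noise. It turns out that there is no single threshold. In both situations the characteristic function

$$\phi_X(t)=\exp\{-\sigma^2t^2/2+\lambda(\phi_F(t)-1)\}$$

reveals $\phi_F$ with polynomial precision on an interval $[-T,T]$ and hides it elsewhere. The Fourier estimators cited above stop at frequency $T$. Because $F$ is a positive measure, one can often go much further, and we determine how much further for each $F$.

Several ingredients come from earlier work. Meister [10] extrapolated characteristic functions to deconvolve compactly supported densities. Fitting a positive measure to noisy data is the idea behind the estimators of Neumann and Reiß [11] and of Wu and Yang [14]. The functional (1.1) below is a quantitative version of Akhiezer's criterion in Bernstein's weighted approximation problem (Koosis [9], Chapter VI). The Cauchy transform identity in Lemma 4.1 is classical in the moment problem (Akhiezer [1]). Measuring difficulty at a single parameter by its hardest alternative follows Cai and Low [4].

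To construct the estimator we need some notation. Let $\mathcal B_T$ consist of the real functions $g(y)=\int_{[-T,T]}e^{ity}\mu(\mathrm dt)$, where $\mu$ is a complex measure, and let $\|g\|_{\mathcal B}$ be the total variation of $\mu$. Such a function is entire, with $|g(z)|\le\|g\|_{\mathcal B}e^{T|\operatorname{Im}z|}$. Put

$$I(g)=\frac1\pi\int_{-\infty}^\infty\frac{\log(1+|g(y)|)}{1+y^2}\,\mathrm dy$$

and, for $T,L>0$, define the *resolution*

$$\Omega(F,T,L)=1+T+\sup\Big\{I(g):g\in\mathcal B_T,\ g\ge0,\ \|g\|_{\mathcal B}\le e^L,\ \int|g|\,\mathrm dF\le1\Big\}.\tag{1.1}$$

The functions in this supremum are called admissible. We write $\Omega^*(F,T,L)$ for the same quantity without the constraint $g\ge0$. Clearly

$$1+T\le\Omega\le\Omega^*\le2+T+L.\tag{1.2}$$

Let $\phi_{\rm emp}$ be the empirical characteristic function of the observations, and set

$$\hat T=\log n\wedge\inf\{t>0:|\phi_{\rm emp}(t)|\le n^{-1/12}\},\qquad\tilde\phi(t)=1+\frac{\operatorname{Log}\phi_{\rm emp}(t)+\sigma^2t^2/2}{\lambda},$$

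where $|t|\le\hat T$ and Log is the distinguished logarithm. Let $\hat F$ be a probability law that minimizes $\sup_{|t|\le\hat T}|\phi_{\hat F}(t)-\tilde\phi(t)|$ to within $n^{-1/4}$. For measurability, take the first such law in a fixed list of the finitely supported laws with rational atoms and weights. The bandwidth is

$$h=20/\hat\Omega,\qquad\hat\Omega=\Omega(\hat F,\hat T,\tfrac18\log n).$$

Let $w$ be a kernel whose Fourier transform $\phi_w$ is real, even, infinitely differentiable, supported on $[-1,1]$ and equal to one near zero. With $\theta(y)=2\arctan y$, our estimator is

$$\hat f_n(x)=\theta'(x)\int w_h^\circ(\theta(x)-\theta(y))\,\hat F(\mathrm dy),\tag{1.3}$$

where

$$w_h^\circ(u)=\sum_{j\in\mathbb Z}\frac1h\,w\Big(\frac{u+2\pi j}h\Big)=\frac1{2\pi}\sum_{k\in\mathbb Z}\phi_w(hk)e^{iku}.$$

Section 2 states the upper and lower bounds, the minimax rates and the thresholds. Section 3 works out standard examples, and Section 4 contains the proofs.

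## 2. Asymptotic properties of the estimator

Fix $\beta>0$ and an interval $J=[x-\rho,x+\rho]$ with $0<\rho\le1/4$. We write $\mathbb P_G$ for the law of the sample when the jump law is $G$, $f_G$ for the density of $G$, and $\|\cdot\|$ for the total variation norm.

**Definition 2.1.** *A law $G$ belongs to $\mathcal H(\beta,R)$ if its restriction to $J$ has a density whose Hölder norm in $C^\beta(J)$ is at most $R$. For $0<\alpha\le2$, it belongs to $\mathcal F(\alpha,\beta,R)$ if in addition $1-\operatorname{Re}\phi_G(t)\le R|t|^\alpha$ for all $t$.*

The sampling regime is described by the following condition.

**Condition S.** *There is $\varepsilon\in(0,1)$ such that, for all large $n$, we have $\lambda\ge\varepsilon$ and $\lambda+\sigma^2\le n^{1/\varepsilon}$, and either $\lambda\ge(1+\varepsilon)\log n$ or $\sigma^2\ge\varepsilon\lambda$.*

This covers all fixed $\lambda,\sigma>0$. For $d>0$, let $T_n(d)$ be the positive solution of

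$$\sigma^2T^2+\lambda T^\alpha=d\log n.$$

Write $T_n=T_n(1)$ and $\Omega_n(F,d)=\Omega(F,T_n(d),d\log n)$, and define $\Omega_n^*(F,d)$ in the same way. Under Condition S we have $T_n(d)\asymp T_n=O(\sqrt{\log n})$.

**Theorem 2.1.** *Suppose Condition S holds. There are constants $d,C>0$ such that*

$$\sup_{F\in\mathcal F(\alpha,\beta,R)}\mathbb P_F\big(|\hat f_n(x)-f(x)|>C\,\Omega_n(F,d)^{-\beta}\big)\to0.$$

The converse holds at every law that satisfies a mild regularity condition.

**Condition F.** *The law $F$ has an almost everywhere continuous density $f$ that is bounded away from zero on $[x-3\rho,x+3\rho]$ and satisfies $\|f\|_{C^\beta(J)}<R$. Moreover, $1-\operatorname{Re}\phi_F(t)\asymp|t|^\alpha$ as $t\to0$.*

The last requirement holds with $\alpha=2$ whenever the variance is finite. It also holds for Pareto laws of index $\alpha<2$. From now on constants may depend on $F$.

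**Theorem 2.2.** *Suppose Conditions S and F hold. There are a constant $D$ and laws $G_n\in\mathcal H(\beta,R)$ with $G_n\ge F/2$ such that*

$$|f_{G_n}(x)-f(x)|\asymp\Omega_n(F,D)^{-\beta}\qquad\text{and}\qquad\|\mathbb P_{G_n}-\mathbb P_F\|\to0.$$

*If $\Omega_n$ is replaced by $\Omega_n^*$, one can also require $G_n\le2F$.*

Thus no procedure improves on the order $\Omega_n(F,D)^{-\beta}$ at both $F$ and $G_n$, even if it is told that the truth is one of these two laws. The two theorems differ only in the constants $d$ and $D$, that is, by replacing $n$ with a power of $n$. We do not claim that this difference is harmless for arbitrarily irregular $F$. For the usual tails it is, as we show next.

**Definition 2.2.** *Put $\kappa=1/2$ if $F$ is concentrated on $[0,\infty)$, and $\kappa=1$ otherwise. A nondecreasing function $Q:[0,\infty)\to[0,\infty)$ is a tail bound for $F$ if $f(y)\ge e^{-Q(|y|)}$ for all large $y$ when $\kappa=1/2$, and for all real $y$ when $\kappa=1$. The law $F$ is called*

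1. *heavy, if it has a tail bound with $\int_1^\infty Q(y)y^{-1-\kappa}\,\mathrm dy<\infty$;*
2. *of type $\gamma\in[\kappa,\infty)$, if it has a tail bound $C(1+y^\gamma)$ and $\int e^{c|y|^\gamma}\mathrm dF<\infty$ for some $c>0$;*
3. *of type $\gamma=\infty$, if its support is bounded.*

The first of these is Krein's integral condition from the moment problem.

**Proposition 2.1.** *Suppose Conditions S and F hold, and fix $d>0$.*

(i) *We always have*

$$c\big(1+T_n^\kappa(\log n)^{1-\kappa}\big)\le\Omega_n(F,d)\le\Omega_n^*(F,d)\le C\Big(1+\frac{\log n}{\log(e+T_n^{-1}\log n)}\Big).$$

(ii) *If $F$ is heavy or of type $\gamma$, then $\Omega_n(F,d)\asymp\Omega^*_n(F,d)\asymp r_n$, where*

$$r_n=1+T_n^\kappa(\log n)^{1-\kappa}+\begin{cases}0,&F\text{ heavy},\\ \log k_n,&\gamma=\kappa,\\ k_n^{1-\kappa/\gamma},&\kappa<\gamma\le\infty,\end{cases}\qquad k_n=1+\frac{\log n}{\log(e+T_n^{-1}(\log n)^{1-1/\gamma})}.$$

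(iii) *If $F$ has moments of all orders and is the only law on the line with these moments, and if $\log(\lambda+\sigma^2)=o(\log n)$, then $\Omega_n(F,d)\to\infty$.*

Minimax rates follow. We state them for the class

$$\mathcal N(F)=\{G\in\mathcal H(\beta,R):F/2\le G\le2F\},$$

whose members share the support of $F$ and have comparable tails.

**Theorem 2.3.** *Suppose Conditions S and F hold and $F$ is heavy or of type $\gamma$. There are $c,C>0$ such that*

$$\sup_{G\in\mathcal N(F)}\mathbb P_G\big(|\hat f_n(x)-f_G(x)|>Cr_n^{-\beta}\big)\to0$$

*and, with the infimum taken over all estimators,*

$$\liminf_{n\to\infty}\ \inf_{\tilde f}\ \sup_{G\in\mathcal N(F)}\mathbb P_G\big(|\tilde f-f_G(x)|\ge cr_n^{-\beta}\big)\ge\tfrac12.$$

We say that decompounding is *possible* at $F$ if some estimator of $f_G(x)$ is consistent uniformly over $G\in\mathcal N(F)$.

**Theorem 2.4.** *Suppose Conditions S and F hold with $\sigma=0$.*

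(i) *If $F$ is concentrated on $[0,\infty)$, decompounding is possible when $\lambda=o((\log n)^{1+\alpha})$. If $F$ is also heavy, this condition is necessary.*

(ii) *The condition $\log\lambda=o(\log n)$ is necessary for every $F$. It is sufficient if $F$ is determined by its moments as in Proposition 2.1(iii).*

(iii) *If $\kappa=1$ and $F$ is heavy, decompounding is impossible.*

*In the positive cases, $\hat f_n(x)$ is uniformly consistent.*

By Theorem 2.2 and (1.2), no rate on $\mathcal N(F)$ is faster than $(\log n)^{-\beta}$ once $\lambda\ge(1+\varepsilon)\log n$. Our last result shows that this boundary in Condition S cannot be lowered.

**Proposition 2.2.** *Let $\sigma=0$ and $\varepsilon\le\lambda\le(1-\varepsilon)\log n$. If $F$ satisfies Condition F and is concentrated on $[0,\infty)$, then for some $c>0$ there is an estimator of $f_G(x)$ with error $O_P(n^{-c})$, uniformly over $G\in\mathcal N(F)$.*

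## 3. Examples and numerical aspects

Suppose the jumps have finite variance and write $V=\lambda+\sigma^2$, so that $T_n=(\log n/V)^{1/2}$. By Theorem 2.3 the minimax rate is $r_n^{-\beta}$, with $r_n$ of the following order.

| Jump law | Order of $r_n$ |
|---|---|
| Lognormal, Pareto, Weibull with shape below $1/2$ | $1+(\log^3n/V)^{1/4}$ |
| Exponential, gamma | $(\log^3n/V)^{1/4}+\big(\log n/\log(e+V/\log n)\big)^{1/2}$ |
| Student | $1+(\log n/V)^{1/2}$ |
| Normal | $\big(\log n/\log(e+V)\big)^{1/2}$ |
| Bounded support | $\log n/\log(V\log n)$ |

For instance, take $\sigma=0$ and $\lambda=\log^2n$. The visible interval $[-T_n,T_n]$ shrinks to a point, yet densities near a lognormal one can be estimated at rate $(\log n)^{-\beta/4}$. At $\lambda=\log^3n$ they can no longer be estimated consistently. Near a gamma density the rate at that intensity is still $(\log\log n/\log n)^{\beta/2}$.

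For Pareto jumps of index $\alpha<2$ and $\sigma=0$, we obtain $r_n\asymp1+((\log n)^{1+\alpha}/\lambda)^{1/(2\alpha)}$.

For fixed $\lambda$ and $\sigma>0$, Student and normal jumps give the rate $(\log n)^{-\beta/2}$. Nonnegative jumps always give $(\log n)^{-3\beta/4}$ or better, and this rate is exact in the first two rows of the table.

The two optimization steps in the estimator are convex problems. The first minimizes a supremum norm over probability measures, and the second maximizes a concave functional over a convex set. The numerical constants in Section 1 were chosen for the proofs, and we have not studied finite sample performance.

## 4. Proofs

Throughout, $n$ is large, and $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. Harnack's inequality, the two-constants theorem and Bernstein's lemma can be found in Ransford [12]. For Poisson integrals and the Paley–Wiener theorem, see Koosis [9].

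We use the truncation inequality

$$G(|y|>B)\le2\sup_{|t|\le2/B}(1-\operatorname{Re}\phi_G(t)).\tag{4.1}$$

Also, suppose that $g/2$ is admissible for $G$ whenever $g$ is admissible for $F$. Since $I(g/2)\ge I(g)-\log2$ and $\Omega\ge1$, we then have

$$\Omega(G,T,L)\ge\tfrac12\Omega(F,T,L).\tag{4.2}$$

The upper bound rests on a deterministic extrapolation inequality.

**Lemma 4.1.** *Let $F,G$ be probability laws with $\sup_{|t|\le T}|\phi_F(t)-\phi_G(t)|\le\delta\le e^{-L}$, and put $\Omega=\Omega(G,T,L)$. Then (4.2) holds and, with an absolute constant $C$,*

$$\Big|\int e^{ik\theta}\,\mathrm d(G-F)\Big|\le C\,5^{|k|}\big(e^{-\Omega/6}+\delta\sqrt T\,e^{L/2}\big),\qquad k\in\mathbb Z.$$

**Proof.** If $g\in\mathcal B_T$ and $\|g\|_{\mathcal B}\le e^L$, then $|\int g\,\mathrm d(G-F)|\le1$. This gives (4.2). Choose $p$ admissible for $G$ with $T+I(p)\ge\Omega-2$. By the same observation, $\int p\,\mathrm dF\le2$.

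Let $E_0$ be the outer function in the upper half-plane with $|E_0|^2=1+p$ on the real line. It satisfies $1\le|E_0|^2\le1+e^L$. It is continuous up to the real line, because $\log(1+p)$ is Lipschitz. Put $E(z)=e^{-iTz}E_0(z)$. On the real line, $E$ agrees with

$$e^{-iTz}(1+p(z))\big/\overline{E_0(\bar z)},$$

which is analytic and bounded in the lower half-plane. Hence $E$ extends to an entire function of exponential type at most $T$.

The function $\log|E|$ is positive and harmonic in the upper half-plane, and $\log|E(i)|=T+I(p)/2\ge\Omega/2-1$. Harnack's inequality gives $|E(z)|\ge ce^{\Omega/6}$ for $|z-i|\le1/2$. For such $z$, write

$$\frac1{y-z}=\chi_z(y)+\frac{E(y)}{E(z)(y-z)},\qquad\chi_z(y)=\frac{1-E(y)/E(z)}{y-z}.$$

The function $\chi_z$ is entire, of type at most $T$, and $\|\chi_z\|_2\le Ce^{L/2}$. By the Paley–Wiener theorem and the Cauchy–Schwarz inequality, it is the Fourier transform of a function on $[-T,T]$ with $L^1$ norm at most $C\sqrt Te^{L/2}$. Moreover, $\int|E|\,\mathrm d(F+G)\le\sqrt3+\sqrt2$. Consequently,

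$$\Big|\int\frac{(G-F)(\mathrm dy)}{y-z}\Big|\le\Delta:=C\big(e^{-\Omega/6}+\delta\sqrt Te^{L/2}\big),\qquad|z-i|\le\tfrac12.$$

Cauchy's estimates yield $|\int(y-i)^{-j}\mathrm d(G-F)|\le2^j\Delta$ for $j\ge1$, and the integral vanishes for $j=0$. Since $e^{-i\theta(y)}=-1-2i/(y-i)$, the binomial formula proves the claim for $k\le0$. Conjugation gives the rest. □

**Proof of Theorem 2.1.** All bounds below are uniform over $\mathcal F(\alpha,\beta,R)$. By (4.1), $\mathrm E|Y_1|^{\alpha/2}\le C$. Subadditivity of $u\mapsto u^{\alpha/2}$ then gives $\mathrm E|X|^{\alpha/2}\le Cn^{1/\varepsilon}$.

Take a grid in $[-\log n,\log n]$ whose mesh is a sufficiently high negative power of $n$. At the grid points apply Hoeffding's inequality. Between them use $|e^{itX}-e^{isX}|\le2|(t-s)X|^{\alpha/2}$ and Markov's inequality. This shows that, with probability tending to one,

$$\sup_{|t|\le\log n}|\phi_{\rm emp}(t)-\phi_X(t)|\le n^{-1/3}.$$

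We work on this event.

Put $d=1/(16\max(1,R))$. Then $|\phi_X(t)|\ge n^{-1/16}$ for $|t|\le T_n(d)$, so $\hat T\ge T_n(d)$. For $|t|\le\hat T$ we have $|\phi_X(t)/\phi_{\rm emp}(t)-1|\le n^{-1/4}$. By continuity, the difference of the two distinguished logarithms is the principal logarithm of this ratio. Thus $|\tilde\phi-\phi_F|\le2n^{-1/4}/\varepsilon$ on $[-\hat T,\hat T]$, and

$$\sup_{|t|\le\hat T}|\phi_{\hat F}(t)-\phi_F(t)|\le\delta:=5n^{-1/4}/\varepsilon.$$

Apply Lemma 4.1 with $G=\hat F$, $T=\hat T$ and $L=\frac18\log n$. Since $\Omega$ increases in $T$ and $L$, we get $\hat\Omega\ge\Omega_n(F,d)/2$. By (1.2), $\hat\Omega\le2+\frac98\log n$, and therefore

$$\delta\hat T^{1/2}e^{L/2}\le Cn^{-3/16}\sqrt{\log n}\le Ce^{-\hat\Omega/7}.$$

Only frequencies $|k|\le\hat\Omega/20$ occur in $w_h^\circ$, and $1/7-(\log5)/20>1/20$. Replacing $\hat F$ by $F$ in (1.3) thus changes the value by at most $C\hat\Omega e^{-\hat\Omega/20}\le C\hat\Omega^{-\beta}$.

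What remains is an ordinary kernel bias. On $\theta(J)$, the law of $\theta(Y_1)$ has a density of bounded $C^\beta$ norm, with value $f(x)/\theta'(x)$ at $\theta(x)$. The kernel $w$ decreases faster than any power, integrates to one and has vanishing moments of all positive orders. Taylor's formula on $\theta(J)$, together with the decay of $w$ elsewhere, bounds the bias by $Ch^\beta\le C\hat\Omega^{-\beta}$. □

**Proof of Theorem 2.2.** Let $L=D\log n$ and $T=T_n(D)$, where $D\ge4$ will be chosen last. We prove both versions together. In version (a), $\Omega$ stands for $\Omega_n(F,D)$, and a test function is any $g\in\mathcal B_T$ that is nonnegative outside $J$. In version (b), $\Omega$ stands for $\Omega_n^*(F,D)$, and every $g\in\mathcal B_T$ is a test function.

*Step 1: growth of test functions.* For $g\in\mathcal B_T$ and $v\ne0$, the Poisson inequality reads

$$\log|g(s+iv)|\le T|v|+\frac1\pi\int\frac{|v|\log(1+|g(y)|)}{(y-s)^2+v^2}\,\mathrm dy.$$

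For $0<|v|\le2$, the integral of the Poisson kernel over $|s-x|\le2$ is at most $C/(1+y^2)$. Averaging the subharmonic function $\log|g|$ over unit discs, we obtain

$$\max_{|z-x|\le1}\log|g(z)|\le C(T+I(g)).\tag{4.3}$$

For a test function $g\neq0$, put

$$\|g\|_*=\int_{J^c}|g|\,\mathrm dF+e^{-L}\|g\|_{\mathcal B},\qquad M_0=\max_J|g|,\qquad M_1=\|g\|_*+\max_{|z-x|\le1}|g(z)|.$$

In either version, $(g+M_0)/(\|g\|_*+2M_0)$ is admissible. Hence (4.3) gives $M_1\le e^{C\Omega}(\|g\|_*+M_0)$.

Consider the primitive $\int_{x+2\rho}^zg$. It is bounded by $CM_1$ on $|z-x|\le1$. It is bounded by $C\|g\|_*$ on $[x+2\rho,x+3\rho]$, where $f$ is bounded below. The two-constants theorem bounds it by $C\|g\|_*^\vartheta M_1^{1-\vartheta}$ on $|z-x|\le3\rho/2$, with $\vartheta\in(0,1)$ depending only on $\rho$. By Cauchy's estimate, $M_0$ obeys a bound of the same form. Therefore $M_1\le e^{C\Omega}\|g\|_*^\vartheta M_1^{1-\vartheta}$, and so

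$$M_1\le e^{C\Omega}\|g\|_*.\tag{4.4}$$

*Step 2: the alternative.* For $\xi\ge1$, let

$$v_\xi(y)=e^{-\xi(y-x)^2}\cos(\xi(y-x))1_J(y).$$

Then $v_\xi(x)=1$, $\|v_\xi\|_{C^\beta(J)}\le C\xi^\beta$ and

$$\int v_\xi g=\operatorname{Re}\int_{-\rho}^\rho e^{\xi(iu-u^2)}g(x+u)\,\mathrm du.$$

Move the path to the other three sides of the rectangle with vertices $\pm\rho$ and $\pm\rho+i/2$. On these sides $\operatorname{Re}(iu-u^2)\le-\rho^2$, so $|\int v_\xi g|\le2e^{-\rho^2\xi}M_1$. Take $\xi$ to be a sufficiently large constant multiple of $\Omega$. Then (4.4) gives

$$\Big|\int v_\xi g\Big|\le\|g\|_*\qquad\text{for every test function }g.\tag{4.5}$$

Let $\mathcal C$ be the convex set of functions $\psi=v_\xi+r$, where $r$ is integrable, vanishes on $J$, and satisfies $r\ge-f$ in version (a) and $|r|\le f$ in version (b). We claim that some $\psi\in\mathcal C$ has a Fourier transform with $|\phi_\psi|\le2e^{-L}$ on $[-T,T]$.

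Suppose not. The Hahn–Banach theorem in $C[-T,T]$ then separates these transforms from the open ball of radius $2e^{-L}$. The separating functional yields $g\in\mathcal B_T$ with $\|g\|_{\mathcal B}\le1$ and $\int\psi g\ge2e^{-L}$ for all $\psi\in\mathcal C$. In version (a) there is no upper bound on $r$, which forces $g\ge0$ outside $J$. So $g$ is a test function in both versions. Choosing $r=-f\operatorname{sign}(g)1_{J^c}$ gives

$$\int v_\xi g\ge\int_{J^c}|g|\,\mathrm dF+2e^{-L}>\|g\|_*,$$

contrary to (4.5). This proves the claim.

With this $\psi$, define $G=G_n$ by

$$f_G=\frac{f+\tau\psi}{1+\tau\phi_\psi(0)},\qquad\tau=c_1\xi^{-\beta}.$$

Let $\eta\in(0,1/4)$ be a constant, to be chosen in terms of $\varepsilon$. If $c_1$ is small, then $G$ is a probability law in $\mathcal H(\beta,R)$ with $G\ge(1-\eta)F$, and in version (b) also $G\le2F$. Furthermore,

$$\tau/2\le f_G(x)-f(x)\le2\tau,\qquad\sup_{|t|\le T}|\phi_G(t)-\phi_F(t)|\le e^{-L}.\tag{4.6}$$

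*Step 3: a common smoothing factor.* Let $\nu=G-F$ and let $\Pi_G$ denote the law of $X$ under the jump law $G$. Differentiating the convolution exponential gives

$$\Pi_G-\Pi_F=\lambda\int_0^1\Pi_{F+s\nu}*\nu\,\mathrm ds.$$

Let $\Pi_0$ be the law of $\sigma W$ plus an independent compound Poisson variable with Lévy measure $(1-\eta)\lambda F$. It is a convolution factor of every $\Pi_{F+s\nu}$, so

$$\|\mathbb P_G-\mathbb P_F\|\le n\lambda\|\Pi_0*\nu\|.\tag{4.7}$$

We shall find a random variable $Z$, with law $\Pi_Z$ and $\mathrm E|Z|^{\alpha/2}\le Cn^{1/\varepsilon}$, such that

$$\|\Pi_0*\nu\|\le\|\Pi_Z*\nu\|+o\Big(\frac1{n\lambda}\Big),\qquad\int_{|t|>T}|\phi_Z(t)|^2\,\mathrm dt\le n^{-K(D)},\tag{4.8}$$

where $K(D)\to\infty$ as $D\to\infty$. If $\sigma^2T^2\ge\varepsilon L/2$, then $Z=\sigma W$ has these properties.

Suppose instead that $\sigma^2T^2<\varepsilon L/2$, so that $\lambda T^\alpha\ge L/2$. Then $\lambda\ge(1+\varepsilon)\log n$. Indeed, for $T<1$ we have $\lambda\ge L/2\ge2\log n$. For $T\ge1$ we have $\sigma^2<\varepsilon\lambda$, and Condition S applies.

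As $f$ is almost everywhere continuous, its lower step functions on dyadic grids increase to $f$ almost everywhere. Hence there is a measure $U\le(1-2\eta)F$ of mass $1-3\eta$ that is a mixture of uniform laws on intervals of one fixed length $2\ell$. The Lévy measure of $\Pi_0$ dominates $\eta\lambda F+\lambda U$. For small $\eta$, the number $N'$ of jumps coming from $\lambda U$ satisfies

$$P(N'<\eta\lambda)\le\eta^{-\eta\lambda}e^{-(1-\eta)(1-3\eta)\lambda}\le e^{-(1-\varepsilon/4)\lambda}=o\Big(\frac1{n\lambda}\Big).$$

Let $m=\lceil\eta\lambda\rceil$. Let $Z$ be the sum of $m$ uniform variables on $[-\ell,\ell]$ and a compound Poisson variable with Lévy measure $\eta\lambda F$, all independent. Conditioning on $N'\ge m$ gives the first part of (4.8), and subadditivity gives the moment bound.

By Condition F and the Riemann–Lebesgue lemma, $1-\operatorname{Re}\phi_F(t)\ge c\min(|t|^\alpha,1)$. Thus

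$$|\phi_Z(t)|^2\le(1+ct^2)^{-m}\exp\{-c\lambda\min(|t|^\alpha,1)\},$$

with $c$ independent of $D$. If $T<1$, the exponential is at most $n^{-cD}$ for $|t|>T$, and the first factor has bounded integral. If $T\ge1$, then $T^2\ge L/(2\lambda)$. Since $\lambda\ge\log n$, for $|t|>T$ we get

$$(1+ct^2)^{-m/2}\le\Big(1+\frac{cD\log n}{2\lambda}\Big)^{-\eta\lambda/2}\le(1+cD/2)^{-(\eta/2)\log n},$$

and the remaining factor $(1+ct^2)^{-m/2}$ has bounded integral. This proves (4.8).

*Step 4: total variation.* Let $B=n^b$. Choose $b$, independently of $D$, so large that

$$n\lambda\big(P(|Z|>B)+B^{-\alpha}\big)\to0\qquad\text{and}\qquad2/B\le T.$$

The second requirement can be met because $T\ge n^{-1/(\alpha\varepsilon)}$. By (4.1) and (4.6), $|\nu|(|y|>B)\le CB^{-\alpha}+2e^{-L}$. The Cauchy–Schwarz inequality on $[-2B,2B]$ and Parseval's identity now give

$$\|\Pi_Z*\nu\|\le2\sqrt B\,\big(Te^{-2L}+n^{-K(D)}\big)^{1/2}+2P(|Z|>B)+CB^{-\alpha}+2e^{-L}.$$

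For large $D$ this is $o(1/(n\lambda))$. Together with (4.6)–(4.8), this proves the theorem. □

The resolution is evaluated by means of two lemmas. In both of them $L\ge4$ and $A=L/T\ge1$.

**Lemma 4.2.** *Let $P$ be a polynomial that is nonnegative on the line and has degree at most $2k\le L/2$. Suppose that*

$$\max_{|z|\le A}|P(z)|\le e^{L/2},\qquad\int P(y)\min(1,A/|y|)^{2k}\,F(\mathrm dy)\le1.$$

*Then $I(P)\le C\,\Omega(F,T,L)$ with an absolute constant $C$.*

**Proof.** Put $p(y)=P(y)\big(\sin(y/A)/(y/A)\big)^{2k+2}$. This function has exponential type at most $T$, and $\int p\,\mathrm dF\le1$. The maximum principle gives $P(y)\le e^{L/2}(|y|/A)^{2k}$ for $|y|\ge A$. Hence $p(y)\le e^{L/2}\min(1,A^2/y^2)$. It follows that $p\in\mathcal B_T$ and

$$\|p\|_{\mathcal B}\le\frac T\pi\int p(y)\,\mathrm dy\le\frac4\pi Le^{L/2}\le e^L.$$

So $p$ is admissible. For $|y|\le A$ we have $\log(1+P)\le\log(1+p)+Ly^2/A^2$. For $|y|>A$ we have $\log(1+P)\le L+L\log(|y|/A)$. Integration yields $I(P)\le I(p)+CT$. □

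**Lemma 4.3.** *Let $0<a\le A$. Take $S=[-a,a]$ and $\kappa=1$, or $S=[0,a]$ and $\kappa=1/2$. Define a probability density on $S$ by, respectively,*

$$\omega(y)=\frac{\sqrt{1+a^2}}{\pi(1+y^2)\sqrt{a^2-y^2}}\qquad\text{or}\qquad\omega(y)=\frac{\sqrt{1+a}}{\pi(1+y)\sqrt{y(a-y)}}.$$

*If $f>0$ on $S$, then*

$$\Omega^*(F,T,L)\le C\Big(1+T+\int_S\omega\log^+\frac\omega f\,\mathrm dy+\frac L{a^\kappa\log(eA/a)}\Big).$$

**Proof.** Let $g$ be admissible for $\Omega^*$. The function $u=\log(1+|g|)$ is subharmonic. It is at most $5L$ on the real line and on the disc $|z|\le eA$.

Let $H$ be the bounded harmonic function on the complement of $S$ with boundary values $u$. Let $\Gamma$ be the Green function of this domain with pole at infinity. Since $\Gamma(z)\ge\log(|z|/a)$, the maximum principle gives

$$u\le H+\frac{5L}{\log(eA/a)}\,\Gamma$$

on the disc. The inequality is immediate on the rest of the real line.

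The right-hand side is positive and harmonic off $S$. Its value at $i$ therefore dominates the Poisson integral of $u$, which is $I(g)$. Put $z_0=i$ in the first case and $z_0=-1$ in the second. In the second case, Harnack's inequality in $\mathbb C\setminus[0,\infty)$ lets us pass from $i$ to $z_0$ at the cost of an absolute factor.

The value $\Gamma(z_0)$ equals $\operatorname{arsinh}(1/a)$ or $\operatorname{arcosh}(1+2/a)$, so $\Gamma(z_0)\le2a^{-\kappa}$. Harmonic measure at $z_0$ has density $\omega$. Jensen's inequality gives

$$H(z_0)=\int_S\omega\log\frac{(1+|g|)f}\omega\,\mathrm dy+\int_S\omega\log\frac\omega f\,\mathrm dy\le\log2+\int_S\omega\log^+\frac\omega f\,\mathrm dy.\qquad\square$$

**Proof of Proposition 2.1.** Put $L=d\log n$ and $T=T_n(d)$. Then $A=L/T\to\infty$, and

$$T_n^\kappa(\log n)^{1-\kappa}\asymp L/A^\kappa\ge T,\qquad k_n\asymp K:=1+\frac L{\log(e+AL^{-1/\gamma})}.$$

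A fixed translation of $F$ changes $\Omega$ and $\Omega^*$ by at most constant factors, because translation preserves $\|g\|_{\mathcal B}$.

*Upper bounds.* Translate $J$ to $[-\rho,\rho]$ and apply Lemma 4.3 with $a=\rho$. This gives the upper bound in (i), which also covers $\gamma=\infty$.

Now let $Q$ be a tail bound. If $\kappa=1/2$, translate $F$ so that the bound holds on all of $[0,\infty)$; the shifted $Q$ satisfies the same growth condition. For $a\ge1$, the formulas for $\omega$ show that:

- $\int\omega^{3/2}\le C$;
- $\omega(y)\le C|y|^{-1-\kappa}$ for $1\le|y|\le a/2$;
- the set $|y|\ge a/2$ has $\omega$-mass at most $Ca^{-\kappa}$.

Since $Q$ is nondecreasing, Lemma 4.3 gives

$$\Omega^*\le C\Big(1+T+\int_1^{2a}\frac{Q(y)}{y^{1+\kappa}}\,\mathrm dy+\frac L{a^\kappa\log(eA/a)}\Big),\qquad1\le a\le A.$$

For heavy $F$, take $a=A$. For type $\gamma<\infty$, take $a=\min(A,K^{1/\gamma})$. The integral is then $O(1+\log K)$ if $\gamma=\kappa$, and $O(K^{1-\kappa/\gamma})$ if $\gamma>\kappa$. If $a=A$, the last term is $L/A^\kappa$. Otherwise $K\le2L$ implies $\log(eA/a)\ge c\log(e+AL^{-1/\gamma})$, and the last term is $O(K^{1-\kappa/\gamma})$. In all cases $\Omega^*\le Cr_n$.

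*The lower bound in* (i). For $\kappa=1$ this follows from (1.2). For $\kappa=1/2$, let $k=\lfloor L/4\rfloor$ and

$$P(y)=\mathrm{Ch}_k\big(1-y/(2A)\big)^2,$$

where $\mathrm{Ch}_k$ is the Chebyshev polynomial. Then $P\le1$ on $[0,4A]$ and $P(y)\le(y/A)^{2k}$ for $y\ge4A$. On $|z|\le A$ we have $|P|\le\mathrm{Ch}_k(3/2)^2\le e^{2k}$. Thus Lemma 4.2 applies. For $y\le-1$ we have $P(y)\ge\frac14e^{ck/\sqrt A}$, so $I(P)\ge cL/\sqrt A-C$. Because $\Omega\ge1$, this proves (i), and with it (ii) for heavy laws.

*The lower bound for type $\gamma$.* Since $\Omega\ge1$, we may assume that $K$ exceeds any prescribed constant. By the moment assumption there is $C_1\ge1$ such that $b_j=C_1j^{1/\gamma}$ satisfies

$$\int(1+|y|)(|y|/b_j)^{2\kappa j}\,F(\mathrm dy)\le1,\qquad j\ge1.$$

For a small constant $c_2$, let $k=\lfloor c_2K\rfloor$ and

$$q(u)=\sum_{j=1}^k2^{-j}(u/b_j^\kappa)^{2j}.$$

If $|u|\ge3b_j^\kappa$ with $j\le k$, then $q(u)\ge e^j$. So $\log(1+q(u))\ge\#\{j\le k:3b_j^\kappa\le|u|\}$, and

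$$I(q)\ge c\sum_{j=1}^kj^{-\kappa/\gamma}.\tag{4.9}$$

Next, note that

$$j\log(A/j^{1/\gamma})=j\log(AL^{-1/\gamma})+\gamma^{-1}j\log(L/j).$$

Taking $c_2$ small therefore ensures $q(A^\kappa)\le e^{L/8}$ and $9^k\le e^{L/8}$. As $K$ is large, we also have $1+A\le e^{L/8}$. If $\kappa=1$, Lemma 4.2 applies to $P=q$, and (4.9) gives the desired bound.

If $\kappa=1/2$, factor $1+q(u)=|E(u)|^2$ on the line. Here $E$ is a polynomial of degree $k$ with $E(0)=1$ and all zeros in the lower half-plane. The zeros are symmetric about the imaginary axis, so $E(u)=P_1(u^2)+iuP_2(u^2)$ with real polynomials $P_1,P_2$. Put

$$P(y)=P_1(y)^2+y^2P_2(y)^2,$$

which has degree at most $2k$. For $y\ge0$ we have $P(y)\le(1+y)(1+q(\sqrt y))$, whence $\int P\,\mathrm dF\le C$. Bernstein's lemma gives $|E(u)|^2\le9^k(1+q(\sqrt A))$ for $|u|\le\sqrt A$. Thus, on $|z|\le A$,

$$|P(z)|\le(1+A)9^k(1+q(\sqrt A))\le e^{L/2}.$$

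Lemma 4.2 therefore applies to a constant multiple of $P$. For $y=-v^2$ with $v\ge1$,

$$2P(y)\ge|E(iv)|^2\ge|E(i)|^2=e^{I(q)}.$$

Hence $I(P)\ge(I(q)-\log2)/4$, and (4.9) completes the proof of (ii).

*Part* (iii). Let $p_0,p_1,\ldots$ be the orthonormal polynomials of $F$. For a law with infinite support, determinacy on the line is equivalent to $\sum_j|p_j(i)|^2=\infty$ (Akhiezer [1], Chapter 2). Fix $k$ and, for real $y$, put

$$P(y)=\Big|\sum_{j\le k}\overline{p_j(i)}\,p_j(y)\Big|^2\Big/\sum_{j\le k}|p_j(i)|^2.$$

Then $\int P\,\mathrm dF=1$, and the Poisson inequality gives $I(P)\ge\log\sum_{j\le k}|p_j(i)|^2$. By assumption $\log A=o(L)$, so Lemma 4.2 applies to this fixed polynomial for large $n$. Thus $\liminf_n\Omega_n(F,d)\ge I(P)/C$ with $C$ absolute. Now let $k\to\infty$. □

**Proof of Theorems 2.3 and 2.4.** If $G\le2F$, then (4.2) holds and $1-\operatorname{Re}\phi_G\le2(1-\operatorname{Re}\phi_F)$. So Theorem 2.1, with a larger $R$, gives the error bound $C\Omega_n(F,d)^{-\beta}$ uniformly over $\mathcal N(F)$.

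Conversely, the second version of Theorem 2.2 provides $G_n\in\mathcal N(F)$. No number is at distance less than $\frac12|f_{G_n}(x)-f(x)|$ from both $f(x)$ and $f_{G_n}(x)$. Hence, under one of these two laws, any estimator errs by at least $c\,\Omega_n^*(F,D)^{-\beta}$ with probability at least $\frac12-o(1)$. Proposition 2.1(ii) now yields Theorem 2.3.

It also follows that decompounding is possible if $\Omega_n(F,d)\to\infty$, and impossible if $\Omega_n^*(F,D)$ is bounded along a subsequence. For $\sigma=0$ we have

$$T_n=\Big(\frac{\log n}\lambda\Big)^{1/\alpha}\le1,\qquad T_n\log n=\Big(\frac{(\log n)^{1+\alpha}}\lambda\Big)^{1/\alpha}.$$

Substituting these expressions in the three parts of Proposition 2.1 proves Theorem 2.4. □

**Proof of Proposition 2.2.** We apply Fourier inversion, as in [13], after an exponential tilt. Choose $s>0$ with $2\int e^{-sy}\mathrm dF\le\varepsilon/6$. For $G\in\mathcal N(F)$, let $\Psi(t)=\mathrm E_Ge^{(it-s)X}$ and let $\hat\Psi$ be its empirical version. Then

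$$|\Psi(t)|\ge e^{-(1+\varepsilon/6)\lambda}.$$

The variances of $\hat\Psi(t)$ and $\hat\Psi'(t)$ are at most $Cn^{-1}\mathrm E_Ge^{-sX}\le Cn^{-1}e^{-(1-\varepsilon/6)\lambda}$. Take $h=n^{-\varepsilon/12}$. Integrating the derivative, we obtain

$$\mathrm E_G\sup_{|t|\le1/h}\Big|\frac{\hat\Psi(t)}{\Psi(t)}-1\Big|\le\frac{Ce^{(1/2+\varepsilon/4)\lambda}}{h\sqrt n}\le Ch^{-1}n^{-\varepsilon/4}\to0.$$

With probability tending to one, $\hat\Psi$ therefore has a continuous logarithm on $[-1/h,1/h]$ that is real at zero. On this interval, $1+\lambda^{-1}\operatorname{Log}\hat\Psi$ is within $O_P(h^{-1}n^{-\varepsilon/4})$ of the Fourier transform of $e^{-sy}f_G(y)$. Consider the estimator

$$\frac{e^{sx}}{2\pi}\int e^{-itx}\phi_w(ht)\big(1+\lambda^{-1}\operatorname{Log}\hat\Psi(t)\big)\,\mathrm dt,$$

set to zero when the logarithm does not exist. Its error is $O_P(h^\beta+h^{-2}n^{-\varepsilon/4})=O_P(n^{-c})$, uniformly in $G$. □
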